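\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\C{\mathbb C}\def\R{\mathbb R}\def\Z{\mathbb Z}\def\P{\mathbb P}
\def\cB{\mathcal B}\def\cL{\mathcal L}\def\cO{\mathcal O}
\def\cP{\mathcal P}\def\cT{\mathcal T}\def\cZ{\mathcal Z}
\def\M{\overline{\mathcal M}}
\def\fg{\mathfrak g}\def\fk{\mathfrak k}\def\fp{\mathfrak p}
\def\wh#1{\widehat{#1}}
\def\SL{\mathrm{SL}}\def\PGL{\mathrm{PGL}}\def\vol{\mathrm{vol}}

\title[Genus zero real curves without wall-crossing]{Orienting genus zero real curves\\ without wall-crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
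A real rational curve in a symplectic manifold with an anti-symplectic involution may or may not have real points. Farajzadeh Tehrani proved that the two types together form a closed Kuranishi space, which is oriented by a real square root of the canonical bundle and a spin structure if $4|c_1$. We give a short proof that never separates the two types and computes no sign at a wall. The Kuranishi chart is the fixed locus of an involution. Deformations of the domain are oriented by the $\R\P^5$ of real plane conics, and deformations of the map by a frame that exists on every nodal curve.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Let $(X,\omega)$ be a closed symplectic manifold of dimension $2n>0$, and let $\phi$ be an involution of $X$ that reverses the sign of $\omega$. We write $L$ for its fixed locus and choose an $\omega$-compatible almost complex structure $J$ with $\phi^*J=-J$. A \textsf{real stable map} is a genus zero $J$-holomorphic stable map $u\colon C\to X$ with marked points $z=(z_1^\pm,\ldots,z_l^\pm)$, together with an anti-holomorphic involution $\sigma$ of $C$ such that
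$$u\circ\sigma=\phi\circ u,\qquad \sigma(z_j^+)=z_j^-.$$
Isomorphisms are required to respect $\sigma$. For $A\in H_2(X;\Z)$, let $\M_l(X,A)^\phi$ be the set of isomorphism classes with $u_*[C]=A$. Two things stand in the way of counting these curves: the moduli space has strata of codimension one, and it has no obvious orientation.

\subsection{$\tau$-curves and $\eta$-curves}

On a smooth domain, $\sigma$ is conjugate to $\tau(x)=1/\bar x$ or to $\eta(x)=-1/\bar x$. In general, the fixed locus $C^\sigma$ is a tree of circles, the empty set, or a single node. The first and third cases make up the $\tau$-moduli space of \cite{FT}, and the second and third make up the $\eta$-moduli space. Thus $\M_l(X,A)^\phi$ is the space obtained in \cite{FT} by attaching these two to each other. It has two kinds of walls. At a \textsf{disk bubbling} wall, the real circle is pinched into two circles. At a \textsf{sphere bubbling} wall, it shrinks to a point and disappears.

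\subsection{Real GW invariants}

A \textsf{real structure} on a complex vector bundle $E\to X$ is an antilinear lift of $\phi$ of order two. Its fixed locus is a real vector bundle $E^\R\to L$. A \textsf{real square root} of $K_X=\Lambda^{\rm top}_\C T^*X$ is a line bundle $\cL$ with a real structure and an isomorphism $K_X\cong\cL^{\otimes2}$ respecting the real structures. It exhibits $\Lambda^{\rm top}T^*L$ as a square and so orients $L$. Following \cite{FT}, we call a spin structure on $L$ \textsf{compatible} with the square root if its underlying orientation is the opposite one. We write $4|c_1(TX)$ if $c_1(TX)$ takes values in $4\Z$ on $H_2(X;\Z)$.

\begin{theorem}[{\cite[Theorem 1.7]{FT}}]\label{main}
The space $\M_l(X,A)^\phi$ is compact and Hausdorff, and it carries a Kuranishi structure without boundary of virtual dimension
$$c_1(A)+n-3+2l.$$
If $4|c_1(TX)$, a real square root of $K_X$ and a compatible spin structure on $L$ determine an orientation of this Kuranishi structure, and hence a virtual fundamental class.
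\end{theorem}

The genus zero real GW invariants of $(X,\phi)$ are obtained by evaluating classes pulled back from $X$ on this fundamental class. We prove the first part of the theorem in Section~\ref{sec:moduli} and the second in Section~\ref{sec:orient}.

The proof in \cite{FT} orients the $\tau$-curves through moduli spaces of disks \cite{FOOO} and the $\eta$-curves by a separate pinching argument. It crosses the disk bubbling walls with the sign computations of \cite{Ge,FOOO2}, and the sphere bubbling walls by comparing two gluings and their automorphism groups. The Kuranishi structure is adapted from the one for disks \cite{FOOO,So}.

The simplest approach to the orientation that we know in the literature is that of Georgieva and Zinger \cite{GZ1}, which works in every genus. They trivialize $TX\oplus\cL\oplus\cL$ along the curve and so reduce the problem to the real Deligne--Mumford space. They orient the latter one topological type at a time, follow the orientation through each kind of one-nodal degeneration, and reverse it on half of the types.

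In genus zero, this analysis of walls can be dropped. A real genus zero curve with at most one node is a real plane conic, and the signatures
$$(3,0),\qquad (2,1),\qquad (2,0),\qquad (1,1)$$
correspond to $\eta$-curves, $\tau$-curves, sphere bubbling and disk bubbling. All four lie in the orientable manifold $\R\P^5$, on which the connected group $\PGL_3(\R)$ acts. This orients the deformations of all domains at once. The trivialization of $TX\oplus\cL\oplus\cL$ is characterized by an open condition that makes sense on every nodal curve, so it needs no study of walls either.

\subsection{Outline and sources}

Section~\ref{sec:moduli} builds one chart for ordinary complex stable maps and takes the fixed locus of conjugation, which cannot have boundary. Section~\ref{sec:orient} orients the two summands of its virtual tangent bundle. Apart from linear Fredholm theory, the analytic inputs are Gromov compactness and the gluing theorem for regular maps (Theorems~\ref{gromov} and~\ref{gluing}). Neither involves an involution or an orientation. No result of \cite{FT,GZ1} and no moduli space of disks is used.

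The complex chart follows Abouzaid, McLean and Smith \cite{AMS} and Hirschi and Swaminathan \cite{HS}. Hirschi and Hugtenburg have constructed a version with corners for disks; see \cite[Section 2]{HH}. Viewing real curves as a fixed locus is an old idea, which also appears in \cite[Section 2]{FT}. Adding two copies of $\cL$ is due to Georgieva and Zinger \cite{Ge,GZ1}, and Lemma~\ref{frames} is a special case of their results \cite{GZ1,GZ2}; we give a brief direct proof. The description of one-nodal rational curves as conics is classical and is used by Edidin and Fulghesu \cite{EF} to compute a Chow ring. Our contribution is to use it for the orientation problem and to combine these ideas into a proof with no case distinctions.

\section{Moduli spaces of real curves}\label{sec:moduli}

Each space below is first defined for complex curves and carries a hat. Removing the hat means passing to the fixed locus of complex conjugation $c$. We may assume that $\M_l(X,A)^\phi$ is not empty, so that $\phi_*A=-A$.

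\subsection{Framed curves}

\begin{theorem}[Gromov compactness; {\cite[Chapter 5]{MS}, \cite{FO}}]\label{gromov}
The genus zero stable maps to a closed symplectic manifold with a compatible almost complex structure, in a given class and with a given number of marked points, form a compact metrizable space. A sequence converges to $(C,z,u)$ if and only if its domains can be identified with fibers of a versal deformation of $(C,z)$, tending to the central fiber, so that the maps converge uniformly to $u$.
\end{theorem}

Choose $\beta\in H^2(X;\Z)$ represented by a form that tames $J$, and set
$$\alpha=2(\beta-\phi^*\beta),\qquad d=2l-2+\alpha(A).$$
Then $\phi^*\alpha=-\alpha$, and $\alpha\geq4$ on every nonconstant $J$-holomorphic sphere. The integer $d$ is \emph{even}. Let
$$\wh G=\SL_{d+1}(\C),\qquad G=\SL_{d+1}(\R)=\PGL_{d+1}(\R),\qquad K=\mathrm{SO}(d+1),$$
and write $\fg=\fk\oplus\fp$, where $\fp$ consists of the traceless symmetric matrices.

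Let $\wh\cB$ be the space of pairs $b=(C,z)$, where $C\subset\P^d$ is a connected nodal curve of genus zero and degree $d$ that spans $\P^d$, and $z$ consists of $2l$ distinct smooth points. Since $h^0(\cO_C(1))=d+1$ and $h^1(\cO_C(1))=0$, the Euler sequence gives
\begin{equation}\label{euler}
H^0(C,T\P^d)=\mathfrak{sl}_{d+1}(\C),\qquad H^1(C,T\P^d)=0.
\end{equation}
Hence $\wh\cB$ is a complex manifold of dimension $\dim G-3+2l$, its family of curves $C_b$ is everywhere versal, and the curves with $k$ nodes have codimension $k$; see \cite{FP}.

Let $\wh\cP$ be the space of triples $(C,z,u)$ with $(C,z)\in\wh\cB$ and $u\colon C\to X$ a $J$-holomorphic map of class $A$ such that
\begin{equation}\label{degree}
c_1(\cO_C(1))=c_1(\omega_C(z))+u^*\alpha\in H^2(C;\Z),
\end{equation}
where $\omega_C$ is the dualizing sheaf. Spaces of maps are given the topology of uniform convergence, that is, of Hausdorff convergence of graphs. Condition \eqref{degree} is open, since it says that a certain line bundle is topologically trivial on $C$. So $\wh\cP$ is open in a space of stable maps to $\P^d\times X$, and in particular is locally compact.

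The right side of \eqref{degree} has degree $d$, and it is positive on every component exactly when $(C,z,u)$ is stable. On a genus zero curve, a positive multidegree determines a unique line bundle, which is very ample. Therefore every stable map of class $A$ is represented in $\wh\cP$, and every isomorphism between points of $\wh\cP$ is induced by a unique projective transformation.

Conjugation acts on $\wh\cB$ and $\wh\cP$ by
$$c(C,z^\pm,u)=\big(\overline C,\ \overline{z^\mp},\ x\mapsto\phi(u(\bar x))\big).$$
The fixed locus $\cB$ is a smooth manifold without boundary, of real dimension $\dim G-3+2l$. The involution $\sigma$ of a real stable map preserves the multidegree \eqref{degree}, so it extends to an anti-holomorphic involution of $\P^d$. As $d$ is even, this extension is conjugate to the standard one. Thus
$$\M_l(X,A)^\phi=\cP/G,$$
and the stabilizers are the finite automorphism groups of the real stable maps. We use the quotient topology, which by versality is the Gromov topology.

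\begin{lemma}\label{slice}
There is a continuous $K$-equivariant map $\rho\colon\cP\to\fp$ such that $\cZ=\rho^{-1}(0)$ is compact and $\cZ/K\to\cP/G$ is a homeomorphism.
\end{lemma}

\begin{proof}
We first check that $\wh G$ acts properly on $\wh\cP$. Suppose $p_k\to p$ and $g_kp_k\to q$. A subsequence of the maps
$$C_{p_k}\longrightarrow\P^d\times\P^d\times X,\qquad x\mapsto(x,g_kx,u_k(x)),$$
converges to a stable map $(f_1,f_2,u')$ with marked domain $(C',z')$. The maps $f_1\colon C'\to C_p$ and $f_2\colon C'\to C_q$ have degree one over every component, and $u'=u_p\circ f_1=u_q\circ f_2$. Both are therefore stabilizations of $(C',z',u')$. Hence $f_2=\gamma\circ f_1$ for an isomorphism $\gamma\colon p\to q$, which is a projective transformation. Let $g$ be a limit point of the matrices $g_k/\|g_k\|$. Then every point of $C_p$ is an eigenline of $\gamma^{-1}g$. Since $C_p$ is connected and spans $\P^d$, the nonzero matrix $\gamma^{-1}g$ is scalar. So a subsequence of $g_k$ converges in $\wh G$.

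By Theorem~\ref{gromov} and versality, every sequence in $\wh\cP$ has a subsequence that converges modulo $\wh G$. Hence some compact set meets every orbit. Choose a continuous, compactly supported, $c$-invariant function $\chi\geq0$ that is positive on this set, and put
$$h(p)=\int_{\wh G}\chi(g^{-1}p)\,gg^*\,dg,$$
rescaled to have determinant one. By properness, $h$ is a continuous map to positive definite Hermitian matrices. It satisfies
$$h(gp)=g\,h(p)\,g^*,\qquad h(cp)=\overline{h(p)}.$$
The set $h^{-1}(I)$ is compact: its points have the form $gp$ with $p\in\operatorname{supp}\chi$ and $g^*g=h(p)^{-1}$, which bounds $g$. On $\cP$ the matrix $h$ is real, and we take $\rho=\log h$. The map $p\mapsto h(p)^{-1/2}p$ induces the inverse of $\cZ/K\to\cP/G$.
\end{proof}

In particular, $\M_l(X,A)^\phi$ is compact and Hausdorff.

\subsection{Kuranishi structure}

A \textsf{fiberwise smooth manifold} over a space $S$ is a space over $S$ with charts to open subsets of $S\times\R^N$ whose transition maps are smooth in the $\R^N$ variable, with all derivatives jointly continuous. It has a vertical tangent bundle $T^v$, and the inverse function theorem holds with $S$ as a space of parameters.

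\begin{theorem}[Gluing; \cite{Sw}]\label{gluing}
Let $Y$ be an almost complex manifold. Consider the space of pairs $(b,f)$ with $b\in\wh\cB$ and $f\colon C_b\to Y$ holomorphic. The subset on which the linearized operator $D_f$ is onto is open and is canonically a fiberwise smooth manifold over $\wh\cB$. Its vertical tangent space at $(b,f)$ is $\ker D_f$. Evaluation at smooth points of the curves is fiberwise smooth, and its derivative is evaluation on $\ker D_f$.
\end{theorem}

We note two consequences. First, evaluation at finitely many suitable points is injective on $\ker D_f$. So the evaluation maps determine the fiberwise smooth structure, and holomorphic and anti-holomorphic symmetries act fiberwise smoothly.

Second, suppose $Y\to\P^d$ is a holomorphic submersion. Then the theorem also holds for the \textsf{lifts} $f$ of the inclusions $C_b\subset\P^d$, with $D_f$ replaced by the vertical linearization; cf.\ \cite[Section 5]{HS}. Indeed, by \eqref{euler}, the vertical linearization is onto exactly when $D_f$ and $\ker D_f\to H^0(C_b,T\P^d)$ are both onto. The projection to the space of maps into $\P^d$ is then a fiberwise submersion, and the lifts form the preimage of a section.

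\begin{proof}[Proof of the first part of Theorem~\ref{main}]
(1) \emph{Thickening.} Let $\wh V$ be a finite-dimensional complex space of smooth sections of $\mathrm{Hom}^{0,1}(T\P^d,TX)$ over $\P^d\times X$, invariant under $K$ and $c$. Equip $Y=\P^d\times X\times\wh V$ with the almost complex structure
\begin{equation}\label{shear}
(\dot x,\dot y,\dot v)\longmapsto\big(i\dot x,\ J\dot y-2Jv(\dot x),\ i\dot v\big)\qquad\text{at }(x,y,v).
\end{equation}
Then $K$ acts holomorphically on $Y$, and $c$ acts anti-holomorphically. A lift of $C_b$ is a map $u\colon C_b\to X$ and a constant $v\in\wh V$ with
$$\bar\partial_Ju=v|_{\mathrm{graph}(u)}.$$
Let $\wh\cT$ be the space of lifts of class $A$ that satisfy \eqref{degree} and have surjective vertical linearization. It is a fiberwise smooth manifold over $\wh\cB$.

We can choose $\wh V$ so that $\cZ\subset\wh\cT$. At a point of $\cZ$, the cokernel of the linearization of $\bar\partial_J$ is spanned by finitely many smooth forms supported away from the nodes. These extend to $\P^d\times X$ because the graph is embedded. By the Peter--Weyl theorem, we may approximate the extensions by sections that lie in a finite-dimensional invariant space. Surjectivity is an open condition and $\cZ$ is compact, so a finite sum of such spaces works.

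(2) \emph{Fixed locus.} Over $\cB$, the involution $c$ preserves each fiber of $\wh\cT$. Near a fixed point $t$, choose a fiber coordinate $x$ with values in $T^v_t\wh\cT$ such that $x(t)=0$ and $d_tx=\mathrm{id}$. Then
$$\tfrac12\big(x+d_tc\circ x\circ c\big)$$
is another fiber coordinate, in which $c$ is linear. Hence $\cT$ is a fiberwise smooth manifold over $\cB$, without boundary.

From now on, $D_u$ denotes the linearization of $\bar\partial_J$ acting on \emph{invariant} sections. At a point of $\cZ$, the space $T^v\cT$ is the kernel of the surjection $(\xi,v)\mapsto D_u\xi-v$, with $v\in V$. So $T^v\cT-V$ is the index bundle of $D_u$. Its rank is $n+c_1(A)$. To see this, deform the operator to its complex linear part, for which multiplication by $i$ exchanges invariant and anti-invariant sections, and apply Riemann--Roch.

Extend $\rho$ from the closed subset $\{v=0\}$ to a continuous equivariant map on $\cT$. The zero set of $(v,\rho)\colon\cT\to V\oplus\fp$ is then $\cZ$.

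(3) \emph{Smoothing.} This step is general differential topology. Cutting off local coordinates gives finitely many fiberwise smooth functions that embed a compact neighborhood of $\cZ$ in $\cB\times\R^N$ over $\cB$. Being an embedding is an open condition, so by Peter--Weyl we may take the functions to span a representation of $K$. As in the Mostow--Palais theorem, we obtain an equivariant fiberwise embedding in $\cB\times R$, with $R$ an orthogonal representation. Let $\mathcal N$ be the bundle of normal spaces to the fibers. By the inverse function theorem, $(t,\nu)\mapsto t+\nu$ identifies an invariant neighborhood of $\cZ$ in $\mathcal N$ with an open subset $U$ of the smooth $K$-manifold $\cB\times R$.

Over $U$ we have the bundle $E=\mathcal N\oplus V\oplus\fp$, which like any $K$-vector bundle can be given a smooth structure. Its equivariant section $(\nu,v,\rho)$ has zero set $\cZ$. Approximate this section on $U\setminus\cZ$ by a smooth equivariant one, and multiply by a smooth invariant function that is positive off $\cZ$ and decays fast enough along $\cZ$. The result is a smooth section $s$, homotopic to $(\nu,v,\rho)$ through sections with zero set $\cZ$.

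After shrinking $U$, all stabilizers are finite, so $U/K$ is an orbifold without boundary; enlarging $R$ makes it effective. Thus $(U/K,E/K,s)$ is a Kuranishi chart that covers all of $\cZ/K=\M_l(X,A)^\phi$, and its restrictions form a Kuranishi structure. Along $\cZ$ we have $TU=T\cB\oplus T^v\cT\oplus\mathcal N$, so the virtual tangent bundle is
\begin{equation}\label{tangent}
TU-\fk-E=(T\cB-\fg)+(T^v\cT-V).
\end{equation}
The two summands have ranks $2l-3$ and $n+c_1(A)$.
\end{proof}

\section{Proof of Theorem~\ref{main}: orientation}\label{sec:orient}

We orient the two summands of \eqref{tangent} separately. Fix, once and for all, orientations of $\R\P^5$ and of $\mathfrak{sl}_3(\R)$.

\subsection{Deformations of the domain}

\begin{proposition}\label{conics}
The virtual bundle $T\cB-\fg$ is canonically oriented.
\end{proposition}

\begin{proof}
Forgetting the marked points is a submersion whose fibers are open subsets of $C^l$, with coordinates $z_1^+,\ldots,z_l^+$. These fibers are complex, so we may assume $l=0$. The curves with at least two nodes form a closed union of finitely many submanifolds of codimension at least two, across which an orientation extends uniquely. It therefore suffices to consider the set $\cB'$ of curves with at most one node.

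Let $\mathcal I$ be the space of pairs $(q,f)$, where $q\in\R\P^5$ is a real conic that is not a double line, and $f$ is an isomorphism, commuting with conjugation, from the complex curve $q$ to a curve of $\cB'$. By \eqref{euler}, the projection $\mathcal I\to\R\P^5$ is a submersion whose vertical tangent bundle is trivialized by $\fg$.

For $C\in\cB'$, the bundle $\omega_C^*$ has a three-dimensional space of sections and embeds $C$ as a conic. Every embedding as a conic arises in this way. So $\mathcal I\to\cB'$ is the principal $\PGL_3(\R)$-bundle of real projective frames of $H^0(C,\omega_C^*)$. On $\mathcal I$ we obtain
$$T\cB'\oplus\mathfrak{sl}_3(\R)\ \cong\ T\mathcal I\ \cong\ T\R\P^5\oplus\fg.$$
This orients the pullback of $T\cB'-\fg$. The orientation descends to $\cB'$ because $\PGL_3(\R)=\SL_3(\R)$ is connected.
\end{proof}

\subsection{Deformations of the map}

Assume now that $4|c_1(TX)$, and fix a real square root and a compatible spin structure. Let
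$$F=TX\oplus\cL\oplus\cL,$$
pulled back to $\P^d\times X$ when convenient. The square root trivializes $\Lambda^{\rm top}_\C F=K_X^*\otimes\cL^{\otimes2}$. Let $\vol$ be the negative of this trivialization.

Let $(C,z,u)\in\cZ$. The first homology of the graph $C^\sigma$ is generated by the real circles of the $\sigma$-invariant components $C_i$. The degree of $u^*\cL$ on $C_i$ is $-\frac12c_1(u_*[C_i])$, which is even. The non-real zeros of a generic invariant section come in pairs, so such a section has an even number of zeros on the real circle. Hence $u^*\cL^\R$ has a nowhere zero section $e$ over $C^\sigma$.

The frame $(e,0),(0,e)$ of $u^*(\cL^\R\oplus\cL^\R)$ is independent of $e$ up to homotopy, because $-I$ lies in $\mathrm{SO}(2)$. Together with the spin structure on $L$, it defines a spin structure on $u^*F^\R\to C^\sigma$, unique up to isomorphism. By compatibility, $\vol$ is positive on its oriented frames.

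\begin{definition}
A frame $\psi$ of $u^*F$ over $C$ is \textsf{admissible} if it is invariant under the real structure, $\vol(\psi)=1$, and $\psi|_{C^\sigma}$ lifts to this spin structure.
\end{definition}

\begin{lemma}\label{frames}
Admissible frames exist, and any two are homotopic through admissible frames.
\end{lemma}

\begin{proof}
The spin double cover of $\SL_{n+2}(\R)$ is connected and simply connected. So the spin bundle over the graph $C^\sigma$ has a section, unique up to homotopy. The curve $C$ is obtained from $C^\sigma$ by attaching conjugate pairs of cells of dimension at most two. Since
$$\pi_0(\SL_{n+2}(\C))=\pi_1(\SL_{n+2}(\C))=\pi_2(\SL_{n+2}(\C))=0,$$
a frame of volume one, or a homotopy between two such frames, extends over one cell of each pair. The real structure carries the extension to the other cell.
\end{proof}

Let $\nabla$ be an invariant real-linear connection on a complex bundle with a real structure, defined near the graph of $u$. Then $(u^*\nabla)^{0,1}$ is a Fredholm operator on invariant sections, and we write $\det(u,\nabla)$ for its determinant line. The operator $D_u$ has this form. Its connection is $\nabla_y\xi=\nabla'_y\xi+\frac12(\nabla'_\xi J)Jy$, where $\nabla'$ is the Levi-Civita connection of $\omega(\cdot,J\cdot)$; see \cite[Section 3.1]{MS}.

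The next fact is standard and is also used to orient complex moduli spaces. It is the linear case of Theorem~\ref{gluing}.

\begin{lemma}\label{lines}
Let $\nabla^\theta$, $\theta\in[0,1]$, be a segment of such connections over an invariant open set $O\subset\P^d\times X$. The lines $\det(u,\nabla^\theta)$ form a line bundle over the set of $((C,z,u),\theta)\in\cZ\times[0,1]$ with $\mathrm{graph}(u)\subset O$.
\end{lemma}

\begin{proof}
As in step (1) above, choose a finite-dimensional invariant space $W$ of inhomogeneous terms that makes the operator onto at a given point. Consider the quadruples $(t,\theta,w,\xi)$ with $t\in\wh\cT$, $\theta\in\C$, $w\in W$ and
$$(u^*\nabla^{\mathrm{Re}\,\theta}\xi)^{0,1}=w|_{\mathrm{graph}(u)}.$$
They are the holomorphic lifts to the total space of the bundle over $O\times\wh V\times\C\times W$. Here the almost complex structure is defined by the horizontal spaces of the connection and sheared by $w$ as in \eqref{shear}. At $(w,\xi)=0$, the vertical linearization is the direct sum of those for $t$, for $\theta$, and for $(w,\xi)$. By Theorem~\ref{gluing}, the kernels of the last summand form a vector bundle, topologized by evaluation at smooth points. So do their invariant parts, whose top exterior powers define the determinant line bundle.
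\end{proof}

\begin{proposition}\label{index}
The square root and the spin structure determine an orientation of $T^v\cT-V$ over $\cZ$.
\end{proposition}

\begin{proof}
Choose an invariant connection $\nabla^\cL$ on $\cL$. Let $\nabla$ be the sum of the connection defining $D_u$ and two copies of $\nabla^\cL$. Then
$$\det(u,\nabla)=\det D_u\otimes\det(u,\nabla^\cL)^{\otimes2}.$$
The square of a real line bundle is canonically oriented, so it suffices to orient $\det(u,\nabla)$.

Fix a point of $\cZ$ and an admissible frame $\psi$. We may take $\psi$ to be the restriction of a smooth invariant frame of volume one on a neighborhood $O$ of the graph. This frame defines a trivial connection, whose operator is $\bar\partial$ on invariant $\C^{n+2}$-valued functions. Since $C$ is connected and has genus zero, this operator is onto, with kernel $\R^{n+2}$. Transport the standard orientation of $\R^{n+2}$ to $\det(u,\nabla)$ along the segment joining the trivial connection to $\nabla$. By Lemma~\ref{frames}, the result does not depend on $\psi$. It does not depend on $\nabla^\cL$ either, as these connections form an affine space.

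It remains to check continuity. The section $e$ and the spin lift of $\psi$ extend from the compact set $C^\sigma$ to a neighborhood of it in $\R\P^d\times L$. Shrink $O$ until its real points lie in this neighborhood. Then $\psi$ is admissible for \emph{every} point of $\cZ$ whose graph lies in $O$, whatever its nodes and its real locus. The same frame and the same segment therefore define the orientation at all nearby points, and it is continuous by Lemma~\ref{lines}.
\end{proof}

\begin{proof}[Proof of the second part of Theorem~\ref{main}]
Propositions~\ref{conics} and~\ref{index} orient \eqref{tangent} over the compact set $\cZ$, and hence over an invariant neighborhood of it. The orientation is $K$-invariant because $K$ is connected. So it is an orientation of the Kuranishi structure.

At each point, the determinant of $T\cB-\fg$ is that of the real deformations of $(C,z)$ minus its real infinitesimal automorphisms, and the determinant of $T^v\cT-V$ is $\det D_u$. The orientations of these two lines do not involve the auxiliary choices of Section~\ref{sec:moduli}. Finally, a compact oriented Kuranishi space without boundary has a virtual fundamental class \cite{FO}. Here it is the Euler class of $E/K$, localized by $s$.
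\end{proof}

\subsection{Complementary remarks}

\begin{remark}
The divisibility of $c_1(TX)$ and the spin structure on $L$ were used only to put a spin structure on $u^*F^\R$. Neither is needed where $C^\sigma$ is empty, so the square root alone orients the $\eta$-curves, as in \cite[Theorem 1.3]{FT}. If instead $F^\R$ itself is given a spin structure that agrees with $\vol$, the proof needs no divisibility assumption. It then yields the genus zero case of \cite[Theorem 1.3]{GZ1}.
\end{remark}

\begin{remark}
Compatibility enters only through the sign in the definition of $\vol$. The overall sign of our orientation depends on the orientations fixed for $\R\P^5$ and $\mathfrak{sl}_3(\R)$ and on the ordering of the summands. We have not matched these conventions with those of \cite{FT}, which Theorem~\ref{main} does not require.
\end{remark}

\end{document}
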